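\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pos}{pos}
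\DeclareMathOperator{\Piv}{Piv}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SSupp}{SSupp}

\title{On the base locus of parabolic theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60, 14D20, 14M15, 14N15, 14L24}
\keywords{Parabolic bundles, generalized theta functions, base point freeness, Schubert classes, Horn inequalities}

\begin{document}

\begin{abstract}
We show that the theta line bundle on a moduli space of parabolic vector bundles is base point free, in every rank and genus, as soon as one marked point carries a complete flag.
The proof rests on a rigidity theorem for the kernels of flag-preserving maps.
The same theorem gives Horn-type inequalities that decide which regular Schubert classes pair nontrivially with an arbitrary irreducible subvariety of a product of Grassmannians.
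\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Generalized theta functions are the sections of determinant line bundles on moduli spaces of vector bundles on a curve.
Determining their common zeros is a long-standing problem (see \cite{Ray,Bea,LP,PR}).
Here we solve this problem for parabolic bundles that have a complete flag at one marked point at least.

We begin with the definitions.
Let $C$ be a smooth connected projective curve of genus $g$, let $D\subset C$ be a finite set, and fix a rank $r\ge1$ and a level $\ell\ge1$.
For each $x\in D$, fix integers
$$
\ell\;>\;\lambda^x_1\;\ge\;\cdots\;\ge\;\lambda^x_r\;=\;0 .
$$
The \emph{position} of a subspace $K$ with respect to a complete flag $S_\bullet$ is $\pos(K):=\{i\mid K\cap S_i\ne K\cap S_{i-1}\}$.

\begin{definition}[Parabolic bundles \cite{MS}]\label{def:parabolic}
A \emph{parabolic bundle} is a vector bundle $E$ of rank $r$ on $C$, together with nested subspaces $S^x_i\subset E|_x$ of dimension $i$, for $x\in D$ and for those $i$ with $\lambda^x_i>\lambda^x_{i+1}$.
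Refine these flags to complete flags in any way.
For a subbundle $K\subseteq E$, the number
$$
\pardeg(K)\;:=\;\deg(K)+\frac1\ell\sum_{x\in D}\ \sum_{i\in\pos(K|_x)}\lambda^x_i
$$
does not depend on the refinements.
Put $\mu(E):=\pardeg(E)/r$.
The bundle $E$ is \emph{semistable} if $\pardeg(K)\le\rank(K)\,\mu(E)$ for every subbundle $K$.
\end{definition}

Let $M$ be the moduli space of semistable parabolic bundles with a fixed determinant.
We impose the usual condition that $\ell\mu(E)$ be an integer.
Then $M$ carries an ample line bundle $\Theta$, the \emph{theta line bundle} of level $\ell$ and weights $(\lambda^x)_{x\in D}$ (see \cite{NR,Pau1,Sun} and Section \ref{sec:proof}).

Consider first the case $D=\varnothing$.
Raynaud \cite{Ray} discovered that $\Theta$ can have base points.
Following work of Faltings \cite{Fal} and Le Potier \cite{LP}, Popa and Roth \cite{PR} proved in degree zero that $\Theta^{\otimes k}$ is base point free for $k\ge\lfloor r^2/4\rfloor$.
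The recent preprint \cite{Lin} lowers this to $k\ge\max\{2,(r-1)/2\}$, in every degree.
For parabolic bundles, Pauly \cite{Pau2} treated rank two, and Gavioli \cite{Gav} obtained the bound $k\ge\lfloor r^2/4\rfloor$ in arbitrary rank.

All these general bounds grow with the rank.
Our main result says that one complete flag makes it unnecessary to take any power.

\begin{headthm}\label{thm:main}
Suppose that $\lambda^p_1>\cdots>\lambda^p_r$ for some $p\in D$.
Then $\Theta$ is base point free on $M$.
\end{headthm}

There is no further condition on $g$, $r$, $\ell$, or on the weights at the other marked points.
In particular, the theorem covers all moduli spaces of parabolic bundles with complete flags.
By Raynaud's examples, the hypothesis cannot simply be dropped.
In Corollary \ref{cor:git} we deduce the analogous statement for quotients of products of flag varieties.

\smallskip

The method also applies to the problem of describing the classes of irreducible subvarieties of Grassmannians, as posed by Coskun and Ross \cite{CR}.
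Let $Y$ be an irreducible $d$-dimensional subvariety of $\prod_{a=1}^s\Gr(r_a,r_a+m_a)$.
The Schubert classes $\sigma_\lambda$ are indexed by tuples $\lambda=(\lambda^1,\ldots,\lambda^s)$ of partitions $m_a\ge\lambda^a_1\ge\cdots\ge\lambda^a_{r_a}\ge0$, which we view as integer vectors $(\lambda_i)_{i\in\mathcal I}$.
The \emph{Schubert support} of $Y$ is
$$
\SSupp(Y)\;:=\;\Big\{\lambda\ \Big|\ |\lambda|=d\ \text{ and }\ \int_Y\sigma_\lambda>0\Big\}.
$$
For products of projective spaces, Castillo, Cid-Ruiz, Li, Monta\~no, and Zhang \cite{CCLMZ} showed that this set is cut out by linear inequalities.
The same holds for Richardson varieties, by the solution of Horn's problem \cite{KT,Bel1}.
In $\Gr(2,n)$ the support has no gaps \cite{CR}, and Nguyen-Dang and Wang \cite{NW} gave linear inequalities for the nonvanishing of products of Chern classes of globally generated bundles.

We call $\lambda$ \emph{regular} if, for each $a$, no value strictly between $0$ and $m_a$ is repeated in $\lambda^a$.
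In Definition \ref{def:rank} we attach a number $\rk_Y(I)$ to each $I\subseteq\mathcal I$, using a general tangent space of $Y$.

\begin{headthm}\label{thm:support}
Every $\lambda\in\SSupp(Y)$ satisfies
$$
\sum_{i\in I}\lambda_i\;\le\;\rk_Y(I)\qquad\text{for all }I\subseteq\mathcal I .
$$
Conversely, every regular $\lambda$ with $|\lambda|=d$ that satisfies these inequalities lies in $\SSupp(Y)$.
In particular, $\SSupp(Y)$ contains all the regular lattice points of its convex hull.
\end{headthm}

Example \ref{ex:hole} shows that a non-regular lattice point of the convex hull can be missing.

Both theorems come from studying the kernel of a general flag-preserving map from a fixed object to a general one.
This point of view is due to Schofield \cite{Sch} and Crawley-Boevey \cite{CB} for quivers, and to Belkale \cite{Bel1,Bel2} for Schubert calculus and for general parabolic bundles on $\PP^1$.
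When the source is fixed, the kernel may move with the target.
For this reason Crawley-Boevey's dimension formula is only asymptotic (see also \cite{Chi}), and the bounds in \cite{PR,Gav} come from estimating the dimension of the family of kernels.
Our new ingredient is that, for regular weights, the kernel does not move at all (Theorem \ref{thm:rigidity}).
We prove this by changing one member of the target flag at a time.
On a curve, such changes at the single point $p$ generate the loop group, which is why one complete flag is enough.

\medskip

\noindent
\textbf{Convention.}
The ground field $\kk$ is algebraically closed and has characteristic zero.

\medskip

\noindent
\textbf{Outline.}
Section \ref{sec:flags} contains three lemmas of linear algebra, and Section \ref{sec:rigidity} the rigidity theorem.
Section \ref{sec:curves} transfers that theorem to curves.
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.
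Theorem \ref{thm:support} is proved in Section \ref{sec:support}, which uses only Sections \ref{sec:flags} and \ref{sec:rigidity}.

\section{Flags and compatible maps}\label{sec:flags}

This section fixes notation and collects the elementary facts needed later.

Let $S=\bigoplus_{a=1}^sS^a$ and $Q=\bigoplus_{a=1}^sQ^a$ be graded vector spaces with $\dim S^a=r_a$ and $\dim Q^a=m_a$.
Subspaces and linear maps are always understood to be graded.
Only the case $s=1$ is needed for Theorem \ref{thm:main}.
Let $\mathcal I:=\{(a,j)\mid 1\le a\le s,\ 1\le j\le r_a\}$, and for $i=(a,j)$ write $i\pm1:=(a,j\pm1)$.
Fix a homogeneous basis $(e_i)_{i\in\mathcal I}$ of $S$, and let $S_{(a,j)}\subseteq S^a$ be the span of $e_{(a,1)},\ldots,e_{(a,j)}$.
Each subspace $K\subseteq S$ then has a position $\pos(K)\subseteq\mathcal I$.

Fix a tuple of partitions $\lambda=(\lambda_i)_{i\in\mathcal I}$ as in the introduction.
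Let $\Fl_\lambda$ be the variety of \emph{flags} $Q_\bullet=(Q_i)_{i\in\mathcal I}$, where $Q_i$ has codimension $\lambda_i$ in the corresponding summand $Q^a$ and $Q_i\subseteq Q_{i+1}$.
We put $Q_{(a,0)}:=0$ and $Q_{(a,r_a+1)}:=Q^a$.
An index $i$ is a \emph{step} of $\lambda$ if $Q_{i-1}\ne Q_i$ for the flags in $\Fl_\lambda$.

\begin{definition}
A map $\varphi:S\to Q$ is \emph{compatible} with $Q_\bullet$ if $\varphi(S_i)\subseteq Q_i$ for all $i$, or equivalently if $\varphi(e_i)\in Q_i$ for all $i$.
In that case, its set of \emph{pivots} is
$$
\Piv(\varphi,Q_\bullet)\;:=\;\{i\in\mathcal I\mid\varphi(e_i)\notin Q_{i-1}\}.
$$
\end{definition}

The vectors $\varphi(e_i)$ indexed by the pivots are linearly independent.
Hence there are at most $\rank(\varphi)$ pivots.

\begin{lemma}\label{lem:general-flag}
Let $\varphi:S\to Q$ be compatible with some flag in $\Fl_\lambda$.
\begin{enumerate}
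\item[\rm(i)] The flags compatible with $\varphi$ form an irreducible variety.
\item[\rm(ii)] If $i$ is a step and $v\notin\varphi(S_{i-1})$, then $v\notin Q_{i-1}$ for a general compatible flag.
\item[\rm(iii)] If every $i$ with $Q_i\ne0$ is a step, then $\varphi$ has exactly $\rank(\varphi)$ pivots for a general compatible flag.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the members of a compatible flag in decreasing order.
Once $Q_{i+1}$ is chosen, $Q_i$ can be any subspace of the prescribed dimension with $\varphi(S_i)\subseteq Q_i\subseteq Q_{i+1}$.
The compatible flags therefore form a tower of Grassmann bundles, and (i) follows.
If $i$ is a step, the possible choices of $Q_{i-1}$ are proper subspaces of $Q_i$, so their intersection is $\varphi(S_{i-1})$.
This gives (ii).
There are $\rank(\varphi)$ indices with $\varphi(e_i)\notin\varphi(S_{i-1})$, and each has $Q_i\neq0$.
Applying (ii) to these indices gives (iii).
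\end{proof}

\begin{lemma}\label{lem:count}
Let $K\subseteq S$ and $Q_\bullet\in\Fl_\lambda$.
The compatible maps that vanish on $K$ form a subspace of codimension $\sum_{i\notin\pos(K)}\lambda_i$ in $\Hom(S/K,Q)$.
\end{lemma}

\begin{proof}
The images of the $e_i$ with $i\notin\pos(K)$ form a basis of $S/K$.
If $i\in\pos(K)$, then $e_i\in S_{i-1}+K$.
So a map that vanishes on $K$ is compatible if and only if $\varphi(e_i)\in Q_i$ for all $i\notin\pos(K)$.
\end{proof}

From now on, $\OO$ denotes either $\kk$ or a discrete valuation ring containing $\kk$ with residue field $\kk$.
We write $F$ for its fraction field, and a bar for reduction modulo the maximal ideal.

\begin{lemma}\label{lem:constant}
Let $U$ be a finite-dimensional $\kk$-vector space, and let $v_1,\ldots,v_\rho,w:U\to\OO^N$ be $\kk$-linear maps.
Suppose that:
\begin{enumerate}
\item[\rm(a)] for every $u\in U$, the vectors $v_1(u),\ldots,v_\rho(u),w(u)$ are linearly dependent over $F$;
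\item[\rm(b)] the vectors $\ov{v_1(u)},\ldots,\ov{v_\rho(u)}$ are linearly independent outside a closed subset of $U$ of codimension at least two.
\end{enumerate}
Then $w=\sum_ic_iv_i$ for some constants $c_i\in F$.
\end{lemma}

\begin{proof}
Regard $v_i$ and $w$ as vectors of linear forms in the polynomial ring $\OO[U]$.
We claim that the $\rho\times\rho$ minors of $(v_1,\ldots,v_\rho)$ have no nonconstant common factor in $F[U]$.
Such a factor could be scaled to a primitive homogeneous element of $\OO[U]$, and by Gauss's lemma it would divide the minors in $\OO[U]$.
Its reduction would define a hypersurface of $U$ on which all the reduced minors vanish, contrary to (b).

Since $\kk$ is infinite, (a) shows that the $(\rho+1)\times(\rho+1)$ minors of $(v_1,\ldots,v_\rho,w)$ are zero polynomials.
Thus $w=\sum_ic_iv_i$ with $c_i\in F(U)$.
By Cramer's rule, $c_i\Delta$ is a form of degree $\rho$ for every $\rho\times\rho$ minor $\Delta$ of $(v_1,\ldots,v_\rho)$.
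The denominator of $c_i$ therefore divides all these minors.
So $c_i$ is a homogeneous polynomial of degree zero.
\end{proof}

\section{Rigidity of kernels}\label{sec:rigidity}

We now show that the kernel of a general compatible map is independent of both the map and the flag.

Let $T$ be a finite-dimensional $\kk$-vector space with a $\kk$-linear map
$$
T\;\longrightarrow\;\Hom_\OO(S\otimes\OO,\,Q\otimes\OO).
$$
For $\varphi\in T$, we write $\ov\varphi:S\to Q$ for the reduction of its image, and we compute $\rank(\varphi)$ and $\Ker(\varphi)\subseteq S\otimes F$ over $F$.
Define
$$
T(Q_\bullet)\;:=\;\{\varphi\in T\mid\ov\varphi\text{ is compatible with }Q_\bullet\},
\qquad
h\;:=\;\min_{Q_\bullet\in\Fl_\lambda}\dim T(Q_\bullet).
$$
Let $\Fl_\lambda^h\subseteq\Fl_\lambda$ be the open set where the minimum is attained.
The pairs $(Q_\bullet,\varphi)$ with $Q_\bullet\in\Fl_\lambda^h$ and $\varphi\in T(Q_\bullet)$ form a vector bundle $Z$ over $\Fl_\lambda^h$.
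Let $\rho$ be the maximum of $\rank(\varphi)$ on $Z$.

\begin{theorem}\label{thm:rigidity}
Let $\lambda$ be regular.
Let $(Q_\bullet,\varphi_0)\in Z$, and put $P:=\Piv(\ov{\varphi_0},Q_\bullet)$.
Suppose that $|P|=\rho$ and that $\lambda_i>0$ for all $i\in P$.
Then, for every $Q'_\bullet\in\Fl^h_\lambda$, all elements of $T(Q'_\bullet)$ vanish on $\Ker(\varphi_0)$.
\end{theorem}

\begin{proof}
Let $Z^\circ\subseteq Z$ be the dense open set of pairs whose pivots include $P$, and let $\Omega\subseteq\Fl_\lambda^h$ be its image, which is open.
On $Z^\circ$ the rank is $\rho$ and the set of pivots is exactly $P$.
By density,
\begin{equation}\label{eq:nonpivot}
\ov\varphi(e_i)\in Q'_{i-1}\qquad\text{for all }i\notin P\text{ and all }(Q'_\bullet,\varphi)\in Z.
\end{equation}
For $Q'_\bullet\in\Omega$, let $K(Q'_\bullet)$ be the common kernel of the elements of $T(Q'_\bullet)$.

\smallskip
\emph{Step 1: enlarging the flag.}
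If $i\in P$, then $Q_i\ne0$ and $\lambda_i>0$, so regularity gives $Q_i\ne Q_{i+1}$.
For each $i\in P$, choose any subspace $Q_i\subset Q_i^+\subseteq Q_{i+1}$ with $\dim Q_i^+/Q_i=1$.
Put $Q_i^+:=Q_i$ for $i\notin P$, and let
$$
U\;:=\;\{\varphi\in T\mid\ov\varphi(e_i)\in Q_i^+\text{ for all }i\}\;\supseteq\;T(Q_\bullet).
$$
We claim that every element of $U$ vanishes on $\Ker(\varphi_0)$.

First we check that $\rank(\varphi)\le\rho$ for all $\varphi\in U$.
For $i\in P$, write $Q_i=Q_{i-1}\oplus\kk\,\ov{\varphi_0}(e_i)\oplus N_i$.
Given $\varphi\in U$, define recursively
$$
Q_i(\varphi)\;:=\;
\begin{cases}
Q_{i-1}(\varphi)+\kk\,\ov\varphi(e_i)+N_i&\text{if }i\in P,\\
Q_i&\text{otherwise.}
\end{cases}
$$
These subspaces are nested, because $\ov\varphi(e_j)\in Q_{j+1}$ for every $j$.
They satisfy $\ov\varphi(e_i)\in Q_i(\varphi)$ and $\dim Q_i(\varphi)\le\dim Q_i$, and we have $Q_i(\varphi_0)=Q_i$.
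Hence $\varphi\mapsto Q_\bullet(\varphi)$ is a morphism from a neighborhood of $\varphi_0$ in $U$ to $\Fl^h_\lambda$.
On this neighborhood $(Q_\bullet(\varphi),\varphi)\in Z$, so $\rank(\varphi)\le\rho$ there, and therefore on all of $U$.

Next we check that, for $i\in P$, the linear form
$$
x_i:U\longrightarrow Q_i^+/Q_i,\qquad\varphi\longmapsto\ov\varphi(e_i),
$$
is nonzero.
Choose a hyperplane $Q_i'$ of $Q_i^+$ that contains $Q_{i-1}$ but not $\ov{\varphi_0}(e_i)$.
Let $Q'_\bullet$ be obtained from $Q_\bullet$ by replacing $Q_i$ with $Q_i'$.
Then $\dim T(Q'_\bullet)\ge h=\dim T(Q_\bullet)$ and $\varphi_0\notin T(Q'_\bullet)$.
So there is some $\varphi\in T(Q'_\bullet)\setminus T(Q_\bullet)$.
This element lies in $U$ and has $x_i(\varphi)\ne0$.

Now let $W\subset U$ be the closed set where the vectors $\ov\varphi(e_i)$, $i\in P$, are linearly dependent.
If all $x_i(\varphi)$ are nonzero, then $\ov\varphi(e_i)\in Q_{i+1}\setminus Q_i$ for each $i\in P$, and so $\varphi\notin W$.
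Thus $W$ lies in the union of the hyperplanes $\{x_i=0\}$.
Each of these hyperplanes contains $\varphi_0$, and $\varphi_0\notin W$.
It follows that $W$ has codimension at least two.

For each $j\notin P$, Lemma \ref{lem:constant} now gives constants $c_{ij}\in F$ such that every $\varphi\in U$ vanishes on $e_j-\sum_{i\in P}c_{ij}e_i$.
These vectors span a subspace of codimension $\rho$, which must be $\Ker(\varphi_0)$.
This proves the claim, and in particular $K(Q_\bullet)=\Ker(\varphi_0)$.
The argument applies to every pair in $Z^\circ$, so $K(Q'_\bullet)$ has codimension $\rho$ for every $Q'_\bullet\in\Omega$.

\smallskip
\emph{Step 2: changing one member of the flag.}
Call two flags $Q'_\bullet$ and $Q''_\bullet$ \emph{adjacent} if they differ at only one index $i$, and $Q'_i$ is a hyperplane in $Q'_i+Q''_i$.
We show that adjacent flags in $\Omega$ have $K(Q'_\bullet)=K(Q''_\bullet)$.
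If $i\notin P$, then \eqref{eq:nonpivot} gives $T(Q'_\bullet)=T(Q''_\bullet)$.
If $i\in P$, apply Step 1 to $Q'_\bullet$, choosing $Q'_i+Q''_i$ as the enlargement at $i$.
Then $T(Q''_\bullet)\subseteq U$, so $K(Q'_\bullet)\subseteq K(Q''_\bullet)$, and these two spaces have the same dimension.

\smallskip
\emph{Step 3: reaching every flag.}
Put $K:=\Ker(\varphi_0)$, and let $Q'_\bullet\in\Fl_\lambda^h$.
Choose a basis of each $Q^a$ adapted to $Q_\bullet$.
The elementary matrices $1+tE_{b,b\pm1}$ generate $\prod_a\SL(Q^a)$, which is transitive on $\Fl_\lambda$.
By regularity, each of them sends $Q_\bullet$ to itself or to an adjacent flag.
Write $Q'_\bullet=u_1(\tau_1)\cdots u_n(\tau_n)Q_\bullet$, where the $u_j$ are one-parameter groups of such matrices.
For $t\in\kk^n$, consider the flags
$$
Q^{(j)}_\bullet(t)\;:=\;u_1(t_1)\cdots u_j(t_j)\,Q_\bullet,\qquad0\le j\le n .
$$
Consecutive flags in this list are equal or adjacent.
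For $t$ in a neighborhood of $0$ they all lie in $\Omega$, and Step 2 gives $K(Q^{(n)}_\bullet(t))=K$.
Hence the inequality
$$
\dim\big\{\varphi\in T(Q^{(n)}_\bullet(t))\mid\varphi(K)=0\big\}\;\ge\;h
$$
holds on a dense subset of $\kk^n$.
By upper semicontinuity it holds for all $t$.
Taking $t=\tau$ finishes the proof, since $\dim T(Q'_\bullet)=h$.
\end{proof}

For the rest of this section, let $\OO=\kk$.
For $K\subseteq S$, let $T|_K$ be the image of $T$ in $\Hom(K,Q)$, and let $T_K\subseteq T$ be the subspace of elements that vanish on $K$.

\begin{corollary}\label{cor:minmax}
For every $\lambda$,
$$
\dim T-h\;\le\;\min_{K\subseteq S}\Big(\dim T|_K+\sum_{i\notin\pos(K)}\lambda_i\Big).
$$
Equality holds if $\lambda$ is regular.
\end{corollary}

\begin{proof}
The subspace $T_K$ has codimension $\dim T|_K$ in $T$.
The intersection $T_K\cap T(Q_\bullet)$ is the kernel of
\begin{equation}\label{eq:evaluation}
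T_K\;\longrightarrow\;\Hom(S/K,Q)\big/\{\text{compatible maps}\}.
\end{equation}
So the inequality follows from Lemma \ref{lem:count}.

Let $\lambda$ be regular.
We may replace $S$ by the span of the $e_i$ with $\lambda_i>0$, since this changes neither $T(Q_\bullet)$ nor the term attached to a subspace $K$ of that span.
Now every $i$ with $Q_i\ne0$ is a step.
Start with a pair in $Z$ of rank $\rho$, and replace its flag by a general compatible flag.
By Lemma \ref{lem:general-flag}, we obtain a pair $(Q_\bullet,\varphi_0)\in Z$ with $\rho$ pivots.
Let $K:=\Ker(\varphi_0)$.
Theorem \ref{thm:rigidity} gives $T(Q'_\bullet)\subseteq T_K$ for all $Q'_\bullet\in\Fl_\lambda^h$.
It remains to see that \eqref{eq:evaluation} is surjective.

Any element of $\Hom(S/K,Q)$ has the form $\xi\varphi_0$ for an endomorphism $\xi$ of $Q$.
For $t$ near $0$, the flag $(1+t\xi)Q_\bullet$ lies in $\Fl_\lambda^h$.
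Since $Z$ is a vector bundle, $\varphi_0$ extends to a regular family $\varphi_t\in T((1+t\xi)Q_\bullet)\subseteq T_K$.
The maps $(1+t\xi)^{-1}\varphi_t$ are compatible with $Q_\bullet$.
Hence so is their derivative $\dot\varphi-\xi\varphi_0$ at $t=0$.
As $\dot\varphi\in T_K$, the class of $\xi\varphi_0$ lies in the image of \eqref{eq:evaluation}.
\end{proof}

\begin{remark}
When all $r_a=1$, Corollary \ref{cor:minmax} is Rado's theorem \cite{Rad} on the span of general vectors chosen from given subspaces.
\end{remark}

\section{Lattice chains and rigidity on curves}\label{sec:curves}

In this section we apply Theorem \ref{thm:rigidity} to morphisms of parabolic bundles.
We take $s=1$, and fix a parabolic bundle $E$, not necessarily semistable, together with complete refinements of its flags.

A \emph{test bundle} is a vector bundle $V$ of rank $\ell$ together with flags $Q^x_1\subseteq\cdots\subseteq Q^x_r=V|_x$ for $x\in D$, where $Q_i^x$ has codimension $\lambda^x_i$.
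The test bundles of a fixed degree form an algebraic stack $\BB$.
It is smooth and irreducible, being a bundle of products of flag varieties over the stack of vector bundles of given rank and degree.

Let $\HH(E,V)\subseteq\mathscr{H}om(E,V)$ be the sheaf of maps that are compatible with $Q^x_\bullet$ at every $x\in D$.
It does not depend on the refinements.
For a subbundle $K\subseteq E$, let $\HH(E/K,V)\subseteq\HH(E,V)$ be the subsheaf of maps that vanish on $K$.
Riemann--Roch and Lemma \ref{lem:count} give
\begin{equation}\label{eq:RR}
\chi\big(\HH(E/K,V)\big)\;=\;\rank(E/K)\big(\deg V+\ell(1-g)\big)-\ell\big(\pardeg E-\pardeg K\big).
\end{equation}
Let $h$ be the minimum of $h^0(\HH(E,V))$ on $\BB$, and let $\BB^h$ be the open substack where it is attained.
The pairs $(V,\varphi)$ with $V\in\BB^h$ and $\varphi\in H^0(\HH(E,V))$ form a vector bundle $\cZ$ over $\BB^h$.
Let $\rho$ be the maximum on $\cZ$ of the generic rank of $\varphi$.

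Assume from now on that $\lambda_1^p>\cdots>\lambda_r^p$.
Note that this forces $\ell\ge r$.
Let $\OO:=\OO_{C,p}$, with uniformizer $z$ and fraction field $F=\kk(C)$.
We write $S:=E|_p$ and $Q:=V|_p$, and we drop the superscript $p$ from the flags.
For $1\le i\le r$, let $E_i$ and $V_i$ be the preimages of $S_i$ and $Q_i$ in the stalks of $E$ and $V$ at $p$.
Extend these lattices to all $i\in\ZZ$ by
$$
E_{i-r}:=zE_i,\qquad V_{i-r}:=zV_i.
$$
Then $\dim E_i/E_{i-1}=1$ and $V_{i-1}\subsetneq V_i$ for all $i$.
A rational map $\varphi$ is regular and compatible at $p$ if and only if $\varphi(E_i)\subseteq V_i$ for all $i$.
A test bundle is determined by its restriction to $C\setminus\{p\}$ and the chain $V_\bullet$.

We are free to \emph{shift the numbering} of both chains by the same amount.
This replaces $E$ and $V$ by the modifications with stalks $E_j$ and $V_j$ at $p$, and it replaces $\lambda^p_i$ by $\dim V_j/V_{j-r+i}$.
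The new weights are again strictly decreasing, smaller than $\ell$, and end in $0$.
The shift identifies the old and new stacks of test bundles.
It does not change the sheaves $\HH(E/K,V)$, where subbundles are matched by their generic fibers.

\begin{lemma}\label{lem:pivots}
Suppose that $0<\rho<r$.
After shifting the numbering, there is a pair $(V,\varphi_0)\in\cZ$ whose set $P$ of pivots at $p$ satisfies $|P|=\rho$ and $r\notin P$.
\end{lemma}

\begin{proof}
For a pair $(V,\varphi)\in\cZ$ of rank $\rho$, put
$$
I_i:=\varphi(E_i),\qquad J_i:=V_i\cap F\cdot I_i,\qquad t_i:=\dim J_i/I_i .
$$
The number $t_i$ is the order of vanishing at $p$ of $\bigwedge^\rho\varphi:\bigwedge^\rho E_i\to\bigwedge^\rho V_i$.
It is therefore upper semicontinuous in the pair, and it is periodic in $i$.
Let $\cZ^\circ\subseteq\cZ$ be the dense open substack where the rank is $\rho$ and all the $t_i$ are minimal.

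Take $(V,\varphi)\in\cZ^\circ$.
Since $\dim J_r/J_0=\rho<r$, two consecutive $J_i$ coincide.
Shift the numbering so that $J_{r-1}=J_r$.
Let $V'$ be obtained from $V$ by replacing $Q_\bullet$ with a general flag $Q'_\bullet$ compatible with $\ov\varphi$.
Then $(V',\varphi)\in\cZ^\circ$ by Lemma \ref{lem:general-flag}(i).
So $I_{r-1}$, $J_r$ and $t_{r-1}$ are unchanged, and the equality $J_{r-1}=J_r$ also holds for $V'$.

This says that the $\rho$-dimensional subspace $J_r/zJ_r\subseteq Q$ lies in $Q'_{r-1}$.
As $Q'_\bullet$ is general, Lemma \ref{lem:general-flag}(ii) shows that it lies in $\ov\varphi(S_{r-1})$.
Hence $\ov\varphi$ has rank $\rho$, and $\ov\varphi(S_{r-1})=\ov\varphi(S)$.
By Lemma \ref{lem:general-flag}(iii), the pair $(V',\varphi)$ has $\rho$ pivots, and $r$ is not one of them.
\end{proof}

Fix a pair $(V,\varphi_0)$ as in Lemma \ref{lem:pivots}.
Choose an $\OO$-basis $v_1,\ldots,v_\ell$ of $V_r$ such that each $Q_i$ is spanned by the reductions of an initial segment of this basis.
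Through this basis, the group $\Gamma:=\SL_\ell(\kk[z,z^{-1}])$ acts on the generic fiber of $V$.
For $\gamma\in\Gamma$, let $\gamma V$ be the test bundle that agrees with $V$ away from $p$ and has the chain $\gamma V_\bullet$ at $p$.
It has the same degree as $V$.
It is obtained by regluing $V$ with $\gamma$ over a punctured neighborhood of $p$, so it varies algebraically when $\gamma$ depends polynomially on parameters.

\begin{proposition}\label{prop:curve-rigidity}
Let $K:=\Ker(\varphi_0)\subseteq E$.
Then $h^0\big(\HH(E/K,\gamma V)\big)\ge h$ for every $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
Let $\Omega\subseteq\BB^h$ be the open substack of those $V'$ for which some section of $\HH(E,V')$ has $P$ among its pivots at $p$.
It contains $V$.
For $V'\in\Omega$, let $K(V')$ be the common kernel of all the sections of $\HH(E,V')$.

We claim that $K(V')=K(V'')$ whenever $V',V''\in\Omega$ agree away from $p$ and their chains differ in only one residue class $i$ modulo $r$.
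Let $T$ be the space of morphisms $E\to V'$ that are compatible at the points of $D\setminus\{p\}$.
After trivializing the stalks at $p$, we are in the setting of Section \ref{sec:rigidity}.
The numbers $h$ and $\rho$ defined there agree with the present ones, because both are attained at $V'$.
Since $r\notin P$, we have $\lambda_j^p>0$ for all $j\in P$, and Theorem \ref{thm:rigidity} applies.
It shows that $K(V')$ is the kernel of any section with pivots $P$, so that $K(V)=K$.
It also proves the claim when $i\not\equiv0$, for then $V'$ and $V''$ differ only in the flag at $p$.

Suppose that $i\equiv0$.
By \eqref{eq:nonpivot}, every section $\varphi$ of $\HH(E,V')$ satisfies $\varphi(E_r)\subseteq V'_{r-1}=V''_{r-1}\subseteq V''_r$.
Hence $H^0(\HH(E,V'))\subseteq H^0(\HH(E,V''))$.
Both spaces have dimension $h$, and the claim follows.

The group $\Gamma$ is generated by the root subgroups of the simple affine roots and of their negatives, namely
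$$
1+tE_{b,b+1},\qquad1+tE_{b+1,b}\qquad(1\le b<\ell),\qquad1+tzE_{\ell,1},\qquad1+tz^{-1}E_{1,\ell}.
$$
Up to powers of $z$, each $V_i$ is one of the lattices $\langle v_1,\ldots,v_b,zv_{b+1},\ldots,zv_\ell\rangle$ with $1\le b\le\ell$, and different residue classes of $i$ give different values of $b$.
Each generator moves at most one of these $\ell$ lattices.
It therefore changes $V_\bullet$ in at most one residue class.

Write $\gamma=u_1(\tau_1)\cdots u_n(\tau_n)$, where the $u_j$ are among these subgroups.
For $t$ in a neighborhood of $0\in\kk^n$, all the test bundles $V^{(j)}(t):=u_1(t_1)\cdots u_j(t_j)V$ lie in $\Omega$.
The claim then gives $K(V^{(n)}(t))=K$.
Thus $h^0(\HH(E/K,V^{(n)}(t)))\ge h$ on a dense subset of $\kk^n$.
By semicontinuity, this also holds at $t=\tau$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We keep the notation of Section \ref{sec:curves}.
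Theorem \ref{thm:main} will follow from an exact formula, valid for every parabolic bundle and for test bundles of any degree.

\begin{theorem}\label{thm:formula}
Suppose that $\lambda^p_1>\cdots>\lambda^p_r$ for some $p\in D$.
For every parabolic bundle $E$ and a general test bundle $V$ of any given degree,
$$
h^0\big(\HH(E,V)\big)\;=\;\max_{K\subseteq E}\ \chi\big(\HH(E/K,V)\big),
$$
where $K$ runs over all subbundles of $E$.
\end{theorem}

\begin{proof}
The left side is $h$.
For every $K$ and every $V\in\BB^h$, we have $h\ge h^0(\HH(E/K,V))\ge\chi(\HH(E/K,V))$.
By \eqref{eq:RR}, the last number does not depend on $V\in\BB$.
So it suffices to find one $K$ and one $V$ with $\chi(\HH(E/K,V))=h$.
If $\rho=0$, then $h=0$ and we take $K=E$.

\smallskip
\emph{The case $\rho=r$.}
Take $(V,\varphi)\in\cZ$ with $\varphi$ injective.
Let $\mathscr E$ be the sheaf of endomorphisms of $V$ that preserve its flags.
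The first-order deformations of $V$ are classified by $H^1(\mathscr E)$.
The obstruction to lifting $\varphi$ along such a deformation is its image under the map
$$
H^1(\mathscr E)\;\longrightarrow\;H^1(\HH(E,V))
$$
induced by $\xi\mapsto\xi\varphi$.
This map is zero, because $\cZ$ is a vector bundle over $\BB^h$.
It is also surjective, because $\mathscr E\to\HH(E,V)$ has torsion cokernel.
Hence $H^1(\HH(E,V))=0$, and we take $K=0$.

\smallskip
\emph{The case $0<\rho<r$.}
Take $V$, $\varphi_0$ and $K$ as in Proposition \ref{prop:curve-rigidity}, and put $\HH:=\HH(E/K,V)$.
That proposition gives $h^0(\HH)=h$, so we must prove that $H^1(\HH)=0$.
Let $\HH_F$ be the generic fiber of $\HH$, and $\HH_p$ its stalk at $p$.
Since $C\setminus\{p\}$ is affine,
$$
H^1(\HH)\;=\;\HH_F\big/\big(\HH_p+H^0(C\setminus\{p\},\HH)\big).
$$

Let $\xi=z^nN$, where $n\in\ZZ$ and $N$ is an $\ell\times\ell$ matrix over $\kk$ with $N^2=0$.
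Then $1+t\xi\in\Gamma$.
By Proposition \ref{prop:curve-rigidity} and semicontinuity, $h^0(\HH(E/K,(1+t\xi)V))=h$ for $t$ near $0$.
By cohomology and base change, $\varphi_0$ extends to a regular family of sections $\varphi_t$ of these sheaves.
In other words,
$$
\varphi_t\in H^0(C\setminus\{p\},\HH)\qquad\text{and}\qquad(1-t\xi)\varphi_t\in\HH_p .
$$
Differentiating at $t=0$ gives $\dot\varphi\in H^0(C\setminus\{p\},\HH)$ and $\dot\varphi-\xi\varphi_0\in\HH_p$.
So the class of $\xi\varphi_0$ in $H^1(\HH)$ is zero.

Matrices of square zero span the traceless matrices over $\kk$.
Moreover, every element of $F$ agrees with a Laurent polynomial in $z$ to arbitrarily high order at $p$.
It follows that $\xi\varphi_0$ has class zero for every traceless matrix $\xi$ over $F$.
Finally, $\varphi_0$ embeds the generic fiber of $E/K$ as a proper subspace of the generic fiber of $V$, since $\rho<r\le\ell$.
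Every element of $\HH_F$ therefore has the form $\xi\varphi_0$ with $\xi$ traceless.
Thus $H^1(\HH)=0$.
\end{proof}

Before deducing Theorem \ref{thm:main}, we recall the construction of parabolic theta functions (see \cite{Pau1,Sun,Gav} and \cite[Proposition 1.15]{Oud}).
Let $V$ be a test bundle of degree $\ell(\mu(E)+g-1)$.
Then $\chi(\HH(E,V))=0$ by \eqref{eq:RR}.
For a family $\mathcal E$ of parabolic bundles with the fixed determinant and with flags $\mathcal S^x_\bullet$, consider the line bundle
\begin{equation}\label{eq:theta}
\det R\Gamma\big(\HH(\mathcal E,V)\big)^{-1}\;\cong\;\det R\Gamma\big(\mathcal E^\vee\otimes V\big)^{-1}\otimes\bigotimes_{x\in D}\ \bigotimes_{i<r}\big(\det\mathcal S^x_i\big)^{-(\lambda^x_i-\lambda^x_{i+1})}.
\end{equation}
Up to isomorphism it is independent of $V$, and for semistable families it is the pullback of $\Theta$.
Its canonical section defines $\theta_V\in H^0(M,\Theta)$, and
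$$
\theta_V(E)\ne0\qquad\text{if and only if}\qquad H^0(\HH(E,V))=0 .
$$

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E$ be semistable, and let $V$ be a general test bundle of degree $\ell(\mu(E)+g-1)$.
For every subbundle $K\subseteq E$, formula \eqref{eq:RR} becomes
$$
\chi\big(\HH(E/K,V)\big)\;=\;\ell\big(\pardeg(K)-\rank(K)\,\mu(E)\big)\;\le\;0 .
$$
Theorem \ref{thm:formula} gives $H^0(\HH(E,V))=0$.
Hence $\theta_V(E)\ne0$.
\end{proof}

We end this section with a consequence in classical invariant theory.
For a partition $\lambda_1\ge\cdots\ge\lambda_r=0$, let $X_\lambda$ be the corresponding variety of partial flags in $\kk^r$, with its ample line bundle $L_\lambda:=\bigotimes_{i<r}(\det\mathcal S_i)^{-(\lambda_i-\lambda_{i+1})}$.

\begin{corollary}\label{cor:git}
Let $\lambda^1,\ldots,\lambda^n$ be such partitions.
Suppose that $r$ divides $\sum_j|\lambda^j|$ and that $\lambda^1$ is strictly decreasing.
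Then the common zero locus of the $\SL_r$-invariant sections of $L:=L_{\lambda^1}\boxtimes\cdots\boxtimes L_{\lambda^n}$ is exactly the unstable locus of $X_{\lambda^1}\times\cdots\times X_{\lambda^n}$.
\end{corollary}

\begin{proof}
Invariant sections vanish on the unstable locus by definition.
Take $C=\PP^1$ with $n$ marked points, and choose $\ell>\sum_j|\lambda^j|$.
A semistable tuple of flags defines a parabolic structure on $E=\OO_C^{\oplus r}$.
A subbundle of negative degree has negative parabolic degree, whereas $\mu(E)\ge0$.
Every other subbundle is constant, and for it the inequality of Definition \ref{def:parabolic} is the Hilbert--Mumford inequality.
So $E$ is semistable, and $\theta_V(E)\ne0$ for some $V$.
On the family of all flags in the trivial bundle, the line bundle \eqref{eq:theta} is $L$, and its canonical section is $\SL_r$-invariant.
\end{proof}

\section{The Schubert support of an irreducible variety}\label{sec:support}

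In this last section we prove Theorem \ref{thm:support}.
Let $Y\subseteq\prod_{a=1}^s\Gr(r_a,r_a+m_a)$ be irreducible of dimension $d$.
At a smooth point $y\in Y$, let $S$ and $Q$ be the direct sums of the fibers of the tautological subbundles and quotient bundles, respectively.
The tangent space $T:=T_yY$ is a subspace of the space $\Hom(S,Q)$ of graded maps.
Once complete flags $S_\bullet$ are chosen in the summands of $S$, we are in the setting of Corollary \ref{cor:minmax}.

\begin{definition}\label{def:rank}
For $I\subseteq\mathcal I$, we set
$$
\rk_Y(I)\;:=\;\min\big\{\dim T|_K\ \big|\ K\subseteq S,\ \pos(K)=I\big\},
$$
computed at a general pair $(y,S_\bullet)$.
\end{definition}

The minimum is a constructible function on the irreducible variety of pairs $(y,S_\bullet)$, so its general value is well defined.
The following criterion is standard (compare \cite{Bel1,PS}).

\begin{lemma}\label{lem:tangent}
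Let $|\lambda|=d$.
Then $\lambda\in\SSupp(Y)$ if and only if $T(Q_\bullet)=0$ for some, or equivalently for a general, triple $(y,S_\bullet,Q_\bullet)$ with $Q_\bullet\in\Fl_\lambda$.
\end{lemma}

\begin{proof}
The condition is open on the irreducible variety of triples.
The tangent space at $y$ to an open Schubert cell of class $\sigma_\lambda$ through $y$ is the space of compatible maps for some pair $(S_\bullet,Q_\bullet)$.
All such pairs occur, since the stabilizer of $y$ acts transitively on them.
So the condition says that some translate of the cell meets $Y$ transversally at a smooth point.

If $\int_Y\sigma_\lambda>0$, such a translate exists by Kleiman's theorem \cite{Kle}.
Conversely, consider the incidence variety of pairs consisting of a group element and a smooth point of $Y$ on the corresponding translate of the cell.
Its projection to the group is \'etale at a transversal intersection point.
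If there is such a point, a general translate therefore meets $Y$, and Kleiman's theorem gives $\int_Y\sigma_\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Fix $\lambda$ with $|\lambda|=d$ and a general pair $(y,S_\bullet)$.
By Lemma \ref{lem:tangent}, we have $\lambda\in\SSupp(Y)$ if and only if $h=0$.
Since $\dim T=d=|\lambda|$, Corollary \ref{cor:minmax} reads
$$
h\;\ge\;\max_{I\subseteq\mathcal I}\Big(\sum_{i\in I}\lambda_i-\rk_Y(I)\Big),
$$
with equality for regular $\lambda$.
This proves the first two assertions.
The third follows because the inequalities are linear in $\lambda$.
\end{proof}

\begin{remark}
If all $r_a=1$, then every $\lambda$ is regular.
By generic smoothness, $\rk_Y(I)$ is then the dimension of the projection of $Y$ to the factors in $I$.
We recover \cite[Theorem A]{CCLMZ} over $\kk$.
\end{remark}

The Schubert support need not contain the non-regular lattice points of its convex hull.
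Our example uses the fact that skew-symmetric $3\times3$ matrices are singular, which is the usual source of counterexamples to min-max formulas for spaces of matrices (see \cite{Lov}).

\begin{example}\label{ex:hole}
Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis of $\kk^3$, and let $\times$ be the cross product.
Identify a map $\kk^3\to\kk^2$ with its pair of rows, and define
$$
\Phi(b_1,b_2)\;:=\;(\varepsilon_1\times b_1+\varepsilon_2\times b_2,\ \ \varepsilon_2\times b_1+\varepsilon_3\times b_2).
$$
For $b_1=(\alpha_1,\alpha_2,\alpha_3)$ and $b_2=(\beta_1,\beta_2,\beta_3)$, the two rows of $\Phi(b_1,b_2)$ are $(\beta_3,-\alpha_3,\alpha_2-\beta_1)$ and $(\alpha_3-\beta_2,\beta_1,-\alpha_1)$.
So $\Phi$ is invertible.

Let $S=S'\oplus S''$ with $S'=S''=\kk^3$, and $Q=Q'\oplus Q''$ with $Q'=Q''=\kk^2$.
Here $s=1$, and these decompositions serve only to write block matrices.
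Consider the $12$-dimensional space
$$
T\;:=\;\left\{\begin{pmatrix}A&\Phi(B)\\B&0\end{pmatrix}\ \middle|\ A:S'\to Q',\ \ B:S'\to Q''\right\}\;\subset\;\Hom(S,Q).
$$
View $\Hom(S,Q)$ as an affine chart of $\Gr(6,10)$, and let $Y$ be the closure of $T$.
The tangent space of $Y$ at every point of $T$ is identified with $T$.

An element of $T$ that vanishes on $S'$ is zero, and so is an element whose image lies in $Q''$.
By Lemma \ref{lem:tangent},
$$
(4,4,4,0,0,0)\in\SSupp(Y)\qquad\text{and}\qquad(2,2,2,2,2,2)\in\SSupp(Y).
$$
We show that their midpoint $(3,3,3,1,1,1)$ is not in $\SSupp(Y)$.
Take a general $3$-plane $S_3\subset S$ and a general flag $L\subset H\subset Q$ consisting of a line and a hyperplane.
We need a nonzero $\varphi\in T$ with $\varphi(S_3)\subseteq L$ and $\varphi(S)\subseteq H$.

We have $S=S_3\oplus S''$.
The line $L$ maps onto a line $\kk(u_1,u_2)$ in $Q/Q'=Q''$, and $H\cap Q'$ is the kernel of a linear form $w=(w_1,w_2)$.
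For $B=(u_1b,u_2b)$, we compute
$$
w\circ\Phi(B)\;=\;v\times b,\qquad\text{where }\ v:=\sum_{i,j=1}^2w_ju_i\,\varepsilon_{i+j-1}.
$$
Choose $b\ne0$ with $v\times b=0$.
Define $\varphi$ on $S''$ to be $\Phi(B)$, and on $S_3\cong S/S''$ to be the lift of $B$ with values in $L$.
Then $\varphi$ is a nonzero element of $T$ with the required properties.
\end{example}

\end{document}
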